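\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cl}[2]{\lVert #1\rVert_{#2}}
\newcommand{\pos}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Attr}{Attr}

\begin{document}

\title{Computability Results for Closure Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to compute the length of a monadic second-order ($\MSO$)
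fixed-point induction over trees whenever this length is countable.
For an $\MSO$-formula $\varphi(X,x)$ positive in~$X$, the supremum of its
closure ordinals over all trees is either below~$\omega^\omega$ or at
least~$\omega_1$. It is decidable which case holds, and in the first case the
exact ordinal is computable. This strengthens the theorem of Blumensath, Otto
and Weyer that one can decide whether the supremum is finite.
The proof uses games.

The result carries over to structures of bounded tree-width and to modal
fixed-point logics. Every countable closure ordinal of the full modal
$\mu$-calculus turns out to be below~$\omega^2$, which answers a question of
Czarnecki. For the two-way $\mu$-calculus the bound is~$\omega^\omega$.
These bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A least fixed point can be read both as the definition of a set and as a
procedure that builds this set in stages. Given a formula $\varphi(X,x)$,
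positive in the set variable~$X$, and a structure~$\fA$, the procedure starts
with the empty set, repeatedly applies the operation defined by~$\varphi$, and
takes unions at limit steps. The ordinal at which it stops is the
\emph{closure ordinal} $\cl\varphi\fA$. The supremum $\cl\varphi\cC$ of these
ordinals over a class~$\cC$ measures how much recursion $\varphi$~needs on that
class.

The \emph{boundedness problem} asks whether this supremum is finite. Early
decidable cases were monadic \textsc{Datalog}~\cite{CGKV} and modal
logic~\cite{Otto}. Blumensath, Otto and Weyer~\cite{BOW} subsumed these by
proving decidability for all of $\MSO$ over the class~$\cT$ of trees, and
hence over structures of bounded tree-width. Their proof is a reduction to a
limitedness theorem of Colcombet and L\"oding for automata on infinite trees,
which they cite as unpublished and whose proof they sketch. Benedikt, ten
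Cate, Colcombet and Vanden Boom~\cite{BCCV} later obtained elementary
algorithms for guarded logics.

Knowing that $\varphi$ is unbounded does not tell us whether the induction
takes $\omega$~steps, or $\omega^2$~steps, or has no countable bound at all.
This finer question has mainly been studied for the modal $\mu$-calculus.
Czarnecki~\cite{Cz} realised the ordinals below~$\omega^2$ as closure
ordinals and asked whether any other countable ordinal occurs. Gouveia and
Santocanale~\cite{GS} realised~$\omega_1$. With backward modalities every
ordinal below~$\omega^\omega$ occurs, by work of Milanese and
Venema~\cite{MV}; see also~\cite{AJL}.

Upper bounds have been obtained for a fragment. Afshari, Barlucchi and
Leigh~\cite{ABL}, correcting and extending~\cite{AL}, proved the
bound~$\omega^2$ when no recursion variable lies in the scope of a further
fixed-point operator. Niwi\'nski, Parys and Skrzypczak~\cite{NPS} derived the
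same bound from a dichotomy for ranks of well-founded sets in $\MSO$, and
showed that countability of the closure ordinal is decidable for this
fragment. Their method estimates the ordinal without determining it, and they
list Czarnecki's question for the full calculus as open.

Here we treat arbitrary $\MSO$-formulae and determine the ordinal itself.
We prove that $\cl\varphi\cT$ never lies in the interval
$[\omega^\omega,\omega_1)$, that one can decide on which side of this gap it
falls, and that it is computable when it falls below. As consequences we
obtain
\begin{itemize}
\item[--] the main theorem of~\cite{BOW}, by a proof that does not use the
  limitedness theorem;
\item[--] the same gap and the same computability over every
  $\MSO$-definable class of bounded tree-width;
\item[--] a negative answer to Czarnecki's question for the full
  $\mu$-calculus;
\item[--] the upper bound matching~\cite{MV} for the two-way $\mu$-calculus;
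\item[--] computability of all countable closure ordinals in both calculi.
\end{itemize}
Uncountable values are detected but not computed.

Several ingredients come from earlier work. The game in
Proposition~\ref{prop:pump} adapts Boja\'nczyk's limitedness game~\cite{Boj},
including the strategy of keeping optimal paths, which goes back to Colcombet
and L\"oding~\cite{CL}. We replace its finite counter by an ordinal descent in
the style of Ketonen and Solovay~\cite{KS}. The use of an $\omega$-regular
game to establish a gap reaching up to~$\omega_1$ follows \cite{SW,NPS}, and
the acceleration in Section~\ref{sect:gap} is modelled on the layered rank
of~\cite{NPS}. The logarithmic estimate in Proposition~\ref{prop:twoway} is a
variant of one in~\cite{BOW}. Upward moves are eliminated by the method of
Vardi~\cite{Vardi} and Walukiewicz~\cite{Wal01}. The main new steps are an
effective division of closure ordinals by~$\omega$, and ordinal estimates for
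the acceleration and for the elimination of upward moves.

The paper has two main parts. Part~I
(Sections~\ref{sect:games}--\ref{sect:gap}) proves the result over labelled
binary trees. Part~II (Sections~\ref{sect:transfer} and~\ref{sect:results})
transfers it to other structures and logics. We close with remarks on
complexity in Section~\ref{sect:complexity}.

\section{Preliminaries}

An \emph{operator} on a set~$V$ is a monotone map~$F$ from the power set
of~$V$ to itself. Its \emph{stages} are
\[
  F^0:=\emptyset,\qquad F^{\alpha+1}:=F(F^\alpha),\qquad
  F^\lambda:=\bigcup_{\alpha<\lambda}F^\alpha\quad\text{for limits }\lambda .
\]
Their union~$F^\infty$ is the least fixed point of~$F$, and $\cl F{}$ is the
least~$\alpha$ with $F^\alpha=F^\infty$. The \emph{stage} $\st_F(p)$ of an
element~$p$ is the least~$\alpha$ with $p\in F^{\alpha+1}$. If there is none,
it is~$\infty$, which is above all ordinals. Thus $p\in F^\alpha$ iff
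$\st_F(p)<\alpha$. We write $F^{(m)}(P)$ for the result of applying $F$ to~$P$
$m$~times.

A formula $\varphi(X,x)$ positive in~$X$ defines an operator on every
structure~$\fA$, with stages $\varphi^\alpha(\fA)$ and closure ordinal
$\cl\varphi\fA$. We set $\cl\varphi\cC:=\sup_{\fA\in\cC}\cl\varphi\fA$, with
value~$\infty$ if no ordinal is an upper bound. Vocabularies are finite. As
in~\cite{BOW}, a \emph{tree} is a connected acyclic undirected graph of any
cardinality, expanded by unary predicates and constants, and $\cT$~is the
class of all trees.

We use three classical results; see also~\cite{Thomas}.
\begin{itemize}
\item[--] \emph{Rabin's theorem}~\cite{Rabin}. Every $\MSO$-definable class of
  labellings of the infinite binary tree is effectively recognised by a
  nondeterministic parity automaton, and its emptiness is decidable.
\item[--] \emph{Positional determinacy}~\cite{EJ,Zie}. In a parity game with
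  finitely many priorities, every position is winning for one of the players.
  Each player has a single positional strategy that wins from all of his or her
  winning positions.
\item[--] \emph{The B\"uchi--Landweber theorem}~\cite{BL}. In a game on a finite
  arena with an $\omega$-regular winning condition, one of the players has a
  finite-memory winning strategy, and one can compute which.
\end{itemize}

\begin{thm}[Main theorem]\label{thm:main}
Let $\varphi(X,x)$ be an $\MSO$-formula positive in~$X$.
\begin{enumerate}
\item[\textup{(a)}] Either $\cl\varphi\cT<\omega^\omega$, or the closure
  ordinals of~$\varphi$ on countable trees are unbounded in~$\omega_1$.
\item[\textup{(b)}] Given~$\varphi$, one can decide which case holds and, in the
  first case, compute the Cantor normal form of $\cl\varphi\cT$.
\end{enumerate}
\end{thm}

The main theorem of~\cite{BOW} states that `$\cl\varphi\cT<\omega$' is
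decidable, which is immediate from~(b). The bound in~(a) cannot be lowered
(Corollary~\ref{cor:sharp}).

\section*{Part I. The main result}

We begin with an outline. The stages of a definable operator are the values
of a game in which one player tries to avoid certain edges, called ticks
(Section~\ref{sect:games}). A lower bound on finitely many consecutive stages
is witnessed by a strategy of the opponent, that is, by a graph in which all
paths between two given sets have many ticks. Section~\ref{sect:countdowns}
proves a pumping theorem for such graphs: if the number of ticks can be made
arbitrarily large, then it can be made to grow with the depth in a prescribed
way.

We apply this theorem twice. In Section~\ref{sect:barriers} it lets us replace
$\omega$~steps of an induction by one step of another definable induction, and
so compare the closure ordinal with any given $\alpha<\omega^\omega$. In
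Section~\ref{sect:gap} it shows that every countable ordinal is exceeded as
soon as a suitably accelerated induction has no finite bound.

\medskip\noindent\textit{Convention.}
In this part a tree is a labelling $t:\BB\to\Sigma$ of the set
$\BB:=\{0,1\}^*$ of \emph{nodes} by a finite alphabet. An \emph{expansion}
of~$t$ adds to each label a component from another finite alphabet. A class of
trees is \emph{regular} if it is $\MSO$-definable. Our operators act on sets of
the form $\BB\times Q$ with $Q$ finite and non-empty. We call $(u,q)$ a
\emph{position at~$u$}; its \emph{depth} is the length of~$u$.

A \emph{graph} is a directed graph on such a set of positions in which each
edge is \emph{stationary} (it stays at one node), \emph{downward} (it goes to a
child), or \emph{upward} (it goes to the parent). Some edges are designated as
\emph{ticks}. A graph without upward edges is \emph{descending}.

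Sets of positions, graphs and simple paths are coded by finite tuples of
subsets of~$\BB$. Hence they can be quantified over in $\MSO$ and recorded in
an expansion. Recall also that finiteness of a subset of~$\BB$, least fixed
points, and winning regions of parity games are expressible in $\MSO$. An
object depending on~$t$ is \emph{definable} if fixed $\MSO$-formulae define it
in all~$t$. We usually suppress~$t$ in the notation, and we write $\cl FL$ for
the supremum of $\cl F{}$ over $t\in L$. All constructions of formulae below
are effective.

\section{Games}\label{sect:games}

\begin{defi}
(a) A \emph{game}~$G$ is a graph whose positions are divided between Eve and
Adam and carry priorities from a finite set of natural numbers. A player who
cannot move loses. Eve wins an infinite play if it has finitely many ticks and
the largest priority occurring infinitely often is even.

(b) For a set~$P$ of positions, $G[P]$ is the parity game in which play stops
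after the first tick and is then won by Eve iff this tick ends in~$P$. Let
$G(P)$ be her winning region in~$G[P]$.
\end{defi}

In this way we regard $G$ as an operator, which is definable if the game is.
As $G^\gamma\subseteq G(G^\gamma)$, Eve can win $G[G^\gamma]$ once an edge of
either kind has led into~$G^\gamma$. In particular,
\begin{equation}\label{eq:step}
  \text{if Eve can force the first edge from $p$ to end in $G^\gamma$, then }
  p\in G^{\gamma+1}.
\end{equation}
This includes the case where $p$ is a dead end of Adam. For a positional
strategy~$\rho$, a \emph{$\rho$-edge} is one that is selected by~$\rho$ or
leaves a position of the other player.

\begin{lem}\label{lem:strategies}
Let $G$ be a game.
\begin{enumerate}
\item[\textup{(a)}] Eve has a positional strategy~$\sigma$ that wins from every
  position of~$G^\infty$. Along its plays from these positions the stage never
  increases, and it decreases at each tick.
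\item[\textup{(b)}] Fix an ordinal~$\beta$ and $n<\omega$. Let the \emph{level}
  of a position $p\notin G^\beta$ be the largest $j\le n$ with
  $\beta+j\le\st_G(p)$. Adam has a positional strategy~$\tau$, defined at all
  his positions of positive level, with the following properties. A $\tau$-edge
  from level $j>0$ ends outside~$G^\beta$, at level at least $j-1$ if it is a
  tick, and at level at least~$j$ otherwise. Every tick-free $\tau$-play from a
  position of positive level is won by Adam.
\end{enumerate}
\end{lem}

\begin{proof}
For each~$\gamma$ fix positional strategies $\sigma_\gamma$ and~$\tau_\gamma$
that win $G[G^\gamma]$, for Eve from all positions of stage $\le\gamma$, and
for Adam from all positions of stage $>\gamma$. A $\sigma_\gamma$-edge from
stage $\le\gamma$ leads to stage $\le\gamma$, and to stage $<\gamma$ if it is a
tick. A $\tau_\gamma$-edge from stage $>\gamma$ leads to stage $\ge\gamma$, and
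to stage $>\gamma$ if it is not a tick.

Let $\sigma$ agree with~$\sigma_\gamma$ at stage~$\gamma$, and let $\tau$ agree
with $\tau_{\beta+(j-1)}$ at level $j>0$. The assertions on edges follow. On an
infinite $\sigma$-play the stage is eventually constant. On an infinite
tick-free $\tau$-play the level is eventually constant. In either case a
tick-free tail of the play follows one of the fixed strategies inside its
winning region.
\end{proof}

\begin{defi}
(a) A game is \emph{normal} if all ticks are stationary, every cycle contains a
tick, and no tick-free path contains a downward edge and later an upward one.

(b) A definable operator~$F$ is \emph{downward} if $(u,q)\in F_t(P)$ is always
equivalent to $(\varepsilon,q)\in F_{t|u}(P|u)$. Here $t|u$ and $P|u$ are the
restrictions to the subtree at~$u$, with $u$ taken as the root~$\varepsilon$.
\end{defi}

\begin{lem}\label{lem:game}
For every definable operator~$F$ on $V=\BB\times Q$ one can construct a
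definable normal game~$G$ whose positions include~$V$ and such that
$G^\alpha\cap V=F^\alpha$ for all~$\alpha$. If $F$ is downward, $G$~can be
chosen descending.
\end{lem}

\begin{proof}
Take a nondeterministic parity automaton that reads a tree~$t$, a set
$Y\subseteq V$ and one marked position $p\in V$, and accepts iff $p\in F(Y)$.
Its letter at~$v$ consists of $t(v)$, the set $Y_v=\{r\mid(v,r)\in Y\}$, and
the mark~$q$ if $p=(v,q)$. Starting from $p\in V$, Eve builds $Y$ and a run,
working outwards from the node of~$p$.

At the current node~$v$ she chooses a transition whose letter agrees
with~$t(v)$. The letter must carry the mark~$q$ if the current position is
$(v,q)\in V$, and no mark otherwise. At the root, the transition must start in
the initial state. If play has just come from a neighbour of~$v$, the two
transitions must agree on the state at the lower of the two nodes. Adam then
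either takes a tick to some $(v,r)\in V$ with $r\in Y_v$, or moves to a
neighbour of~$v$ other than the one from which play has just come. A position
outside~$V$ needs to record only the direction of arrival and either the shared
state or the chosen transition. Positions entered by a downward edge have the
priority of the shared state; all others have priority~$0$.

A tick-free path never reverses its direction in~$\BB$, so $G$ is normal.
Before the first tick each node can be reached from~$p$ along exactly one
route. Hence Eve's winning strategies from~$p$ in $G[P]$ correspond to sets
$Y\subseteq P\cap V$ together with accepting runs on $(t,Y,p)$. By monotonicity
of~$F$ we get $G(P)\cap V=F(P\cap V)$, and the claim on stages follows by
induction.

If $F$ is downward, we run the automaton on the subtree at the node of~$p$.
That is, we require the initial state at the positions in~$V$ and omit all
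upward edges.
\end{proof}

\section{Countdowns}\label{sect:countdowns}

\begin{defi}
(a) A \emph{network} $\cN=(\Gamma,A,B)$ is a graph~$\Gamma$ with two sets $A,B$
of positions. A \emph{crossing} is a finite path from $A$ to~$B$, possibly of
length~$0$. The network is \emph{$n$-long} if every crossing has at least~$n$
ticks. It is \emph{divergent} if, for every~$m$, every crossing that stays at
depth $\ge m$ has at least $m$~ticks. A definable network is \emph{unbounded
over~$L$} if, for every~$n$, it is $n$-long in some $t\in L$.

(b) A \emph{countdown from~$\alpha$}, where $0<\alpha<\omega_1$, is a chain
$\{0\}\subseteq D_0\subseteq D_1\subseteq\cdots$ of finite sets with
union~$\alpha$. An edge~$e$ acts on the ordinals $\beta\le\alpha$ by
\[
  e(\beta):=\begin{cases}
    \max\{\gamma\in D_m\mid\gamma<\beta\}
      &\text{if $\beta>0$ and $e$ is a tick ending at depth $m$},\\
    \beta&\text{otherwise.}
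  \end{cases}
\]
The \emph{value} of a finite path is obtained by applying its edges, in order,
to~$\alpha$.
\end{defi}

The map $\beta\mapsto e(\beta)$ is monotone and satisfies $e(\beta)\le\beta$.
Countdowns exist from every non-zero countable ordinal.

\begin{prop}\label{prop:pump}
Let $L$ be a regular class and $\cN$ a definable descending network. The
following are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item $\cN$ is unbounded over~$L$.
\item For every countdown there is some $t\in L$ in which all crossings have
  value~$0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\BB\times Q$ be the set of positions. The \emph{description} of~$t$ labels
each node~$u$ with $t(u)$, the positions at~$u$ that lie in~$A$, those that lie
in~$B$, and the list of edges ending at~$u$, with ticks indicated. Let $\cA$ be
a nondeterministic parity automaton recognising the descriptions of the trees
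in~$L$, and let $\Delta$ be its set of transitions. After adding a rejecting
sink, every state has a transition.

Two players, Builder and Spoiler, go down a branch of~$\BB$, starting in the
initial state of~$\cA$. In each round Builder chooses a transition from the
current state. Spoiler chooses some of the edges listed in its letter, which we
call \emph{kept}, and then a direction, which determines the next state. The
letters of a play describe a descending network along the branch; edges
entering the root from above are ignored. Builder wins if
\begin{enumerate}
\item[(i)] some infinite path of kept edges has infinitely many ticks, or
\item[(ii)] the sequence of states satisfies the parity condition, and no
  crossing consists of kept edges.
\end{enumerate}
This condition is $\omega$-regular, so the winner can be computed. We show that
(1) implies that Builder wins, and that this in turn implies~(2). Finally, (2)
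implies~(1) by using the countdowns from~$n$ with $D_m=\{0,\dots,n-1\}$.

\smallskip
Suppose that Spoiler wins. He then has a winning strategy with a finite
memory~$M$, where his move and his next memory state depend only on the present
memory state and on Builder's transition. Put $N:=|M|\cdot|\Delta|\cdot|Q|$.

We claim that, in the plays of this strategy, no kept path has more than
$N$~ticks. Otherwise two of its ticks start in rounds $k\le l$ with the same
memory state and the same transition, and at positions with the same
$Q$-component. The part of the path between these two positions contains a
tick. If $k=l$, this part is a cycle, and (i) holds. If $k<l$, Builder can
repeat his moves from rounds $k,\dots,l-1$ forever. Spoiler's replies repeat as
well, and the copies of that part form a path as in~(i). Both cases contradict
the choice of the strategy.

If $\cN$ were $(N+1)$-long in some $t\in L$, Builder could follow an accepting
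run on the description of~$t$ and defeat this strategy by~(ii). So (1) fails.

\smallskip
Now suppose that Builder has a winning strategy, and fix a countdown. Let $h(p)$
be the largest value of a path from $A$ to~$p$, or $0$ if there is no such path.
If $p$ has depth~$m$, these values lie in the finite set $D_m\cup\{\alpha\}$, so
the maximum exists. As the network is descending, $h(p)$ is known as soon as the
letter at the node of~$p$ has been played. Let Spoiler keep an edge~$e$ from $p$
to~$p'$ iff
\[
  h(p')=e(h(p))>0 .
\]
Along a kept path $h$~never increases, and it decreases at each tick. Hence (i)
never holds. Letting Spoiler try all sequences of directions, we obtain from
Builder's strategy a labelled tree with a run of~$\cA$ such that (ii) holds on
every branch. This tree is therefore the description of some $t\in L$, and no
crossing in~$t$ is kept.

It remains to show that each~$p$ with $h(p)>0$ is reachable from~$A$ by a kept
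path, since then $h$ vanishes on~$B$. Suppose not. Fix a node carrying a
counterexample. Among the finitely many counterexamples at this node and its
ancestors, choose $p$ with $h(p)$ maximal. Take a path from $A$ to~$p$ of
value~$h(p)$. Let $e$, from $p'$ to~$p''$, be its first edge whose end is not
reachable by a kept path, and let $\beta$ be the value of the initial segment
ending with~$e$. Then
\[
  h(p'')\ \ge\ e(h(p'))\ \ge\ \beta\ \ge\ h(p)\ >\ 0 .
\]
So $p''$ is a counterexample too, and maximality gives $h(p'')\le h(p)$. It
follows that $h(p'')=e(h(p'))$, so that $e$ is kept. As $p'$ is reachable by a
kept path, so is~$p''$, a contradiction.
\end{proof}

For networks with upward edges we need only the following weaker conclusion.

\begin{prop}\label{prop:twoway}
It is decidable whether a definable network~$\cN$ is unbounded over a regular
class~$L$. If it is, then $\cN$ is divergent in some $t\in L$.
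\end{prop}

\begin{proof}
Let $\cN=(\Gamma,A,B)$ have positions $\BB\times Q$. A \emph{summary} at~$u$ is
a triple $f=(u,a,b)$ with $a,b\in Q\cup\{*\}$. An \emph{$f$-path} is a finite
path of~$\Gamma$ inside the subtree at~$u$ that starts in $(u,a)$, or anywhere
in~$A$ if $a=*$, and ends in $(u,b)$, or anywhere in~$B$ if $b=*$.

The \emph{pieces} of an $f$-path~$\pi$ are its maximal subpaths that avoid the
positions at~$u$. Each piece lies in the subtree at a child~$ui$ and has a
summary $(ui,a',b')$: we put $a'=*$ if the piece is an initial segment
of~$\pi$, and otherwise $(ui,a')$ is its first position; $b'$~is defined
symmetrically. Replacing a piece by any other $(ui,a',b')$-path gives an
$f$-path again. A simple $f$-path has at most $|Q|+1$ pieces and at most $2|Q|$
edges outside them.

Regard summaries as positions. Let $L'$ consist of the expansions of trees
in~$L$ by a network $\cN'=(\Gamma',A',B')$ on summaries such that all edges are
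downward, $A'=\{(u,*,*)\mid u\in\BB\}$, and the following holds.
\begin{itemize}
\item[$(\dagger)$] For $f\notin B'$, every simple $f$-path~$\pi$ has a
  piece~$\pi'$, with summary~$f'$ say, such that $(f,f')$ is an edge
  of~$\Gamma'$ and, if this edge is a tick, $\pi$~has a tick outside~$\pi'$.
\end{itemize}
The class~$L'$ is regular.

\smallskip\noindent\emph{Claim 1.} In a tree from~$L'$, for every crossing
of~$\cN$ inside the subtree at~$u$ there is a crossing of~$\cN'$ that starts
at~$u$ and has at most as many ticks.

After removing cycles, the given crossing is a simple $(u,*,*)$-path. Apply
$(\dagger)$ to it, then to the resulting piece, and so on. The depth increases
at each step and the path is finite, so we arrive in~$B'$. Each tick
of~$\Gamma'$ that we use is matched by a tick that is discarded from the path.

\smallskip\noindent\emph{Claim 2.} Let $c:=3|Q|+1$. If $\cN$ is $c^n$-long in
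$t\in L$, then $\cN'$ is $n$-long in some expansion of~$t$ in~$L'$.

Let $\ell(f)\in\omega\cup\{\infty\}$ be the least number of ticks on an
$f$-path, and put $B':=\{f\mid\ell(f)<c\}$. Draw an edge from $f$ to a
summary~$f'$ at a child whenever $c\,\ell(f')\ge\ell(f)$, and make it a tick iff
$\ell(f')<\ell(f)$. On~$A'$ we have $\ell\ge c^n$. A path from~$A'$ with $j$
ticks therefore ends with $\ell\ge c^{n-j}$, so $\cN'$ is $n$-long.

To check $(\dagger)$, let $\ell(f)\ge c$, and let $\pi$ be a simple $f$-path
whose pieces have summaries $f_1,\dots,f_k$. With $d\le2|Q|$ the number of
ticks outside the pieces,
\[
  \ell(f)\le d+\ell(f_1)+\dots+\ell(f_k)<\infty .
\]
Since $d<c$, some $\ell(f_i)$ is positive. Choose $i$ with $\ell(f_i)$ maximal.
Then $\ell(f)\le c\,\ell(f_i)$, so $(f,f_i)$ is an edge. If it is a tick, then
another term of the sum is positive, and $\pi$ has a tick outside the $i$-th
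piece.

\smallskip
By the two claims, $\cN$ is unbounded over~$L$ iff $\cN'$ is unbounded
over~$L'$. The latter is decidable by Proposition~\ref{prop:pump}. If it holds,
apply that proposition to the countdown from~$\omega$ with $D_m=\{0,\dots,m\}$.
In the resulting tree, a crossing of~$\cN'$ that starts at depth~$m$ has more
than $m$~ticks. A crossing of~$\cN$ that stays at depth $\ge m$ lies in the
subtree at some node of depth~$m$. So $\cN$ is divergent, by Claim~1.
\end{proof}

\section{Barriers}\label{sect:barriers}

The stage~$F^\omega$ of a definable operator need not be definable. We shall
approximate it with the help of a network, which marks regions that the
induction needs many steps to traverse.

\begin{defi}
Let $G$ be a game and $(\Gamma,A,B)$ a network on its positions. For
$X\subseteq W$, let $\Pre_W(X)$ be the set of positions from which some path
of~$\Gamma$ lying inside~$W$ leads to~$B$ without a tick, or to~$X$ with at most
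one tick. A pair $(C,W)$ of sets of positions is a \emph{barrier} if
\[
  G(C\cup X)\subseteq C\cup\Pre_W(X)
  \qquad\text{for all }X\subseteq W\smallsetminus A .
\]
\end{defi}

For a definable game and network, being a barrier is expressible in $\MSO$.

\begin{lem}\label{lem:barrier}
If $(C,W)$ is a barrier and every crossing inside~$W$ has at least $m$~ticks,
then $G^{(m)}(C)\subseteq C\cup W$.
\end{lem}

\begin{proof}
Let $X_j$ be the set of positions from which a path inside~$W$ with fewer than
$j$ ticks leads to~$B$. Then $X_0=\emptyset$, $\Pre_W(X_j)\subseteq X_{j+1}$,
and $X_j\subseteq W\smallsetminus A$ for $j\le m$. Induction on $j\le m$ gives
$G^{(j)}(C)\subseteq C\cup X_j$.
\end{proof}

Conversely, the actual stages can be cut into barriers of any given length.

\begin{lem}\label{lem:bands}
Let $G$ be a game and $n\ge1$. There is an $n$-long network on its positions
such that, for every ordinal $\beta=\omega\gamma+(n+1)i$ with $i<\omega$, the
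pair $(G^\beta,W_\beta)$ is a barrier, where
$W_\beta:=G^{\beta+n+1}\smallsetminus G^\beta$.
\end{lem}

\begin{proof}
The sets~$W_\beta$ are pairwise disjoint, and we define the network on each of
them separately. Apply Lemma~\ref{lem:strategies}\,(b) to $\beta$ and $n+1$.
Then $W_\beta$ consists of the levels $0,\dots,n$. Put level~$n$ into~$A$ and
level~$0$ into~$B$. Put into~$\Gamma$ all $\tau$-edges from
$W_\beta\smallsetminus B$ to~$W_\beta$, with the same ticks as in~$G$. A crossing
stays in a single set~$W_\beta$. Its level drops only at ticks, and then by at
most one. Hence the network is $n$-long.

Write $C=G^\beta$ and $W=W_\beta$, and let $X\subseteq W\smallsetminus A$. Since
$C\cup X\subseteq G^{\beta+n}$, we have $G(C\cup X)\subseteq C\cup W$. It
therefore suffices to show that $\tau$ wins $G[C\cup X]$ from every
$p\in W\smallsetminus\Pre_W(X)$. Such a~$p$ is not in~$B$, so it has positive
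level, and Adam wins all tick-free $\tau$-plays from~$p$.

Consider a $\tau$-play whose first tick leads from $p'$ to~$p''$. The level does
not decrease up to~$p'$, so $p''\notin C$. If $p'$ has level $n+1$, then $p''$
has level at least~$n$, whence $p''\notin X$. Otherwise the play up to~$p'$ lies
in $W\smallsetminus B$. In this case $p''\in X$ would make the play a path
of~$\Gamma$ witnessing $p\in\Pre_W(X)$. So again $p''\notin X$, and Adam wins.
\end{proof}

We can now divide the length of an induction by~$\omega$.

\begin{prop}\label{prop:division}
For every definable operator~$F$ on~$V$ one can construct, over an expanded
alphabet, a definable network~$\cN$ and a definable operator~$F'$ on a set
$V'\supseteq V$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] For every $n\ge1$, every tree has an expansion in which
  $\cN$ is $n$-long and $(F')^\gamma\cap V\subseteq F^{\omega\gamma}$ for
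  all~$\gamma$.
\item[\textup{(b)}] In every expansion in which $\cN$ is divergent,
  $F^{\omega\gamma}\subseteq(F')^\gamma$ for all~$\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the game from Lemma~\ref{lem:game} and $V'$ its set of positions. An
expansion records an arbitrary network~$\cN$ on~$V'$. Write $P\ll P'$ if, for
every finite $E\subseteq V'$, there is a barrier $(C,W)$ with
\[
  P\subseteq C,\qquad C\cup W\subseteq P',\qquad W\cap E=\emptyset .
\]
As $(V',\emptyset)$ is a barrier, $P\ll V'$ always holds. Set
\[
  F'(P):=\bigcap\{P'\mid P\ll P'\}.
\]
This map is definable. It is monotone because $P_0\subseteq P\ll P'$ implies
$P_0\ll P'$.

(a) Take the network from Lemma~\ref{lem:bands}. For fixed~$\gamma$, the sets
$W_{\omega\gamma+(n+1)i}$ with $i<\omega$ are pairwise disjoint, so each finite
set misses one of them. Hence $G^{\omega\gamma}\ll G^{\omega(\gamma+1)}$, and
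$F'(G^{\omega\gamma})\subseteq G^{\omega(\gamma+1)}$. Induction on~$\gamma$
yields $(F')^\gamma\subseteq G^{\omega\gamma}$.

(b) Suppose that $G^{\omega\gamma}\subseteq P\ll P'$. Given~$m$, let $E$ be the
set of positions of depth less than~$m$, and take a corresponding barrier
$(C,W)$. By divergence and Lemma~\ref{lem:barrier},
\[
  G^{\omega\gamma+m}\subseteq G^{(m)}(C)\subseteq C\cup W\subseteq P'.
\]
Thus $G^{\omega\gamma}\subseteq P$ implies
$G^{\omega(\gamma+1)}\subseteq F'(P)$. Induction on~$\gamma$ yields
$G^{\omega\gamma}\subseteq(F')^\gamma$.

In both cases the claim follows from $G^\alpha\cap V=F^\alpha$.
\end{proof}

\begin{prop}\label{prop:compare}
Given a definable operator~$F$, a regular class~$L$, and an ordinal
$\alpha<\omega^\omega$, one can decide whether $\cl FL\le\alpha$.
\end{prop}

\begin{proof}
Let $F$ act on~$V$. We construct, over an expanded alphabet, a definable set
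$Z\subseteq V$ and a definable network~$\cN$ such that
\begin{enumerate}
\item[(a)] for every $n\ge1$, every tree has an expansion in which $\cN$ is
  $n$-long and $Z\subseteq F^\alpha$;
\item[(b)] $F^\alpha\subseteq Z$ in every expansion in which $\cN$ is divergent.
\end{enumerate}
We use induction on the least~$k$ with $\alpha<\omega^k$, for all operators at
once. For $\alpha=0$ take $Z=\emptyset$ and a network with $A=\emptyset$.
Otherwise write $\alpha=\omega\gamma+a$ with $a<\omega$ and
$\gamma<\omega^{k-1}$. Proposition~\ref{prop:division} gives $F'$ and a
network~$\cN_1$. The inductive hypothesis for $F'$ and~$\gamma$ gives $Z'$ and a
network~$\cN_2$ over a further expansion. Let $Z:=F^{(a)}(Z'\cap V)$, and let
$\cN$ be the disjoint union of $\cN_1$ and~$\cN_2$. This union is $n$-long iff
both parts are, and likewise for divergence. Since
$F^\alpha=F^{(a)}(F^{\omega\gamma})$, properties (a) and~(b) follow by
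monotonicity.

Let $L'$ be the regular class of those expansions of trees in~$L$ in which
$F^\infty\not\subseteq Z$. If $F^\alpha\ne F^\infty$ in some $t\in L$, then (a)
shows that $\cN$ is unbounded over~$L'$. Conversely, if $\cN$ is unbounded
over~$L'$, then it is divergent in some member of~$L'$, by
Proposition~\ref{prop:twoway}. There we have $F^\alpha\ne F^\infty$ by~(b).
Hence $\cl FL>\alpha$ iff $\cN$ is unbounded over~$L'$, and this is decidable by
the same proposition.
\end{proof}

\section{The gap}\label{sect:gap}

It remains to show that no countable value $\ge\omega^\omega$ occurs and to
recognise the value~$\omega_1$. We start with descending games.

For a game~$H$ and a set~$Y$ of positions, let $\Attr_m(Y)$ be the set of
positions from which Eve can force play into~$Y$, or into a dead end of Adam,
using at most $m$~edges. Here ticks are treated like all other edges. Let
$\Attr(Y):=\bigcup_m\Attr_m(Y)$. The \emph{acceleration} of~$H$ is the operator
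\[
  \widehat H(P):=\Attr(H(P)).
\]
By~\eqref{eq:step}, $\Attr_m(H^\gamma)\subseteq H^{\gamma+m}$. Consequently,
\begin{equation}\label{eq:acc}
  \widehat H^k\subseteq H^{\omega k}\qquad\text{for all }k<\omega .
\end{equation}

\begin{prop}\label{prop:gap1}
Let $H$ be a definable descending game in which every cycle contains a tick.
Let $L$ be regular, and let $p_0$ be a position at the root that belongs
to~$H^\infty$ in all $t\in L$. Exactly one of the following holds, and one can
decide which.
\begin{enumerate}
\item There is some $k<\omega$ such that $p_0\in\widehat H^k$ in all $t\in L$.
\item The stages $\st_H(p_0)$, for $t\in L$, are unbounded in~$\omega_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We represent $\widehat H$ by a descending game~$K$ with three copies
$p^{\mathrm c},p^{\mathrm f},p^{\mathrm s}$ of each position~$p$ of~$H$, called
\emph{choice}, \emph{free} and \emph{strict}. From $p^{\mathrm c}$ Eve moves to
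$p^{\mathrm f}$ or to~$p^{\mathrm s}$. These two belong to the owner of~$p$.
Each edge $(p,r)$ of~$H$ gives an edge $(p^{\mathrm f},r^{\mathrm c})$. In
addition it gives the edge $(p^{\mathrm s},r^{\mathrm s})$ if it is not a tick,
and the edge $(p^{\mathrm s},r^{\mathrm c})$ if it is. Only edges of this last
kind are ticks of~$K$. Strict copies retain their priority, and all others have
priority~$1$.

Eve loses an infinite play that avoids the strict copies. Since $H$ is finitely
branching, K\"onig's lemma shows that $p^{\mathrm c}\in K(P)$ iff
$p\in\widehat H(\{r\mid r^{\mathrm c}\in P\})$. Hence
$p^{\mathrm c}\in K^k$ iff $p\in\widehat H^k$.

Let $L'$ be the regular class of expansions of trees in~$L$ by a network
$\cN=(\Gamma,\{p_0^{\mathrm c}\},B)$, where $\Gamma$ is a subgraph of~$K$ with
the inherited ticks, such that
\begin{enumerate}
\item[(i)] at positions outside~$B$, the graph~$\Gamma$ contains all outgoing
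  edges if the position is Eve's, and at least one if it is Adam's;
\item[(ii)] every infinite tick-free path of~$\Gamma$ is won by Adam.
\end{enumerate}
We show that the failure of~(1) implies that $\cN$ is unbounded over~$L'$, and
that this implies~(2). By~\eqref{eq:acc}, (2) implies the failure of~(1). So
the three conditions are equivalent, and Proposition~\ref{prop:pump} decides
them.

\smallskip
Suppose that (1) fails. Given~$n$, choose $t\in L$ with
$\st_K(p_0^{\mathrm c})\ge n$. Apply Lemma~\ref{lem:strategies}\,(b) to~$K$ with
$\beta=0$. Let $B$ be level~$0$, and let $\Gamma$ consist of the $\tau$-edges
leaving positions of positive level. This network satisfies (i) and~(ii). It is
$n$-long since $p_0^{\mathrm c}$ has level~$n$.

\smallskip
Now suppose that $\cN$ is unbounded over~$L'$. Let $0<\alpha<\omega_1$ and fix a
countdown $(D_m)_m$ from~$\alpha$. Proposition~\ref{prop:pump} provides a member
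of~$L'$ in which all crossings have value~$0$. We claim that
$\st_H(p_0)\ge\alpha$ in this tree.

Assume otherwise. We construct a play of~$K$ from~$p_0^{\mathrm c}$ in which Adam
follows~$\Gamma$ as long as $B$ has not been met. In the underlying play of~$H$,
Eve follows the strategy~$\sigma$ from Lemma~\ref{lem:strategies}\,(a). The ticks
of~$K$ cut the play into \emph{phases}. In a phase that starts
in~$p^{\mathrm c}$, Eve chooses the free copy until the current depth~$m$
satisfies $\st_H(p)\in D_m$, and then she chooses the strict copy.

Whenever a phase starts in~$p^{\mathrm c}$, the value of the play so far exceeds
$\st_H(p)$. For the first phase this is our assumption. Suppose that it holds for
a phase which ends with a tick at depth~$m$. The depth never decreases, so
$\st_H(p)\in D_m$, and the new value is at least $\st_H(p)$. By the choice
of~$\sigma$, the next phase starts at a position of strictly smaller stage.

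Thus all initial segments of the play have positive value, and the play never
meets~$B$. By~(i) it stays in~$\Gamma$ and Adam can always move. So can Eve, as
$\sigma$ is winning. The underlying play of~$H$ is therefore infinite and won by
Eve. In particular it has a tick-free tail. This tail repeats no position, so its
depth tends to infinity. Hence there is a last phase, and in this phase Eve
eventually chooses the strict copy. From then on we have an infinite tick-free
path of~$\Gamma$ won by Eve, contrary to~(ii).
\end{proof}

Next we admit upward edges. Removing them changes the stages, but one step of the
accelerated descending game will account for a factor of at most~$\omega^2$.

\begin{defi}
Let $G$ be a normal game on $\BB\times Q$. The game~$G^\downarrow$ has a
\emph{main position} $\pos{p,R}$ at~$u$ for each position~$p$ of~$G$ at~$u$ and
each $R\subseteq Q$. It has the owner and the priority of~$p$. A \emph{move} from
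$\pos{p,R}$ begins with the owner's choice of an edge~$e$ of~$G$ from~$p$ to
some~$p'$.
\begin{itemize}
\item If $e$ is stationary, play goes to $\pos{p',R}$, by a tick iff $e$ is one.
\item If $e$ is upward and $p'=(v,r)$, play goes to a dead end. Eve wins there
  iff $r\in R$.
\item If $e$ is downward, Eve chooses a set $R'\subseteq Q$. Adam then either
  \emph{descends} to $\pos{p',R'}$, or picks $r\in R'$ and \emph{skips} by a tick
  to $\pos{(u,r),R}$.
\end{itemize}
There are no other ticks. Dead ends and intermediate positions are placed at~$u$
and have priority~$0$.
\end{defi}

One should think of~$R$ as the set of states in which Eve allows play to return
to the parent. The game~$G^\downarrow$ is descending, all its cycles contain a
tick, and it is definable if $G$ is. In the next two lemmas $G$ is normal,
$H:=G^\downarrow$, and $p_0$ is a position of~$G$ at the root.

\begin{lem}\label{lem:lower}
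$\st_H(\pos{p_0,\emptyset})\le\st_G(p_0)$.
\end{lem}

\begin{proof}
Let $\sigma$ be Eve's strategy for~$G$ from Lemma~\ref{lem:strategies}\,(a).
Call a main position $\pos{p,R}$ at~$u$ \emph{sound} if $p\in G^\infty$ and $R$
contains each~$r$ such that some $\sigma$-path from~$p$ first leaves the subtree
at~$u$ by an edge to a position $(v,r)$. If $p_0\in G^\infty$, then
$\pos{p_0,\emptyset}$ is sound. We show by induction on $\gamma=\st_G(p)$ that
Eve wins $H[H^\gamma]$ from every sound $\pos{p,R}$.

She chooses edges according to~$\sigma$. After a downward edge to~$p'$ she
chooses the least~$R'$ for which $\pos{p',R'}$ is sound. A skip at a node~$w$
then corresponds to a $\sigma$-path that goes down from~$w$ and returns to~$w$
without leaving the subtree at~$w$. Hence all main positions reached are sound.
By normality such a path contains a tick. So every tick of~$H$ leads to a sound
position whose $G$-stage is less than~$\gamma$. This position lies in~$H^\gamma$
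by the inductive hypothesis. Upward edges are won by Eve, by soundness. Every
other tick-free play is won by her because the underlying $\sigma$-play is.
\end{proof}

\begin{lem}\label{lem:upper}
If $\pos{p_0,\emptyset}\in\widehat H^k$ with $k<\omega$, then
$\st_G(p_0)\le\omega^{2k}$.
\end{lem}

\begin{proof}
The \emph{base} of a main position $\pos{p,R}$ at~$u$ is the maximum of the
stages $\st_G((v,r))$ for $r\in R$, where $v$ is the parent of~$u$. It is~$0$ if
$R$ is empty or $u$ is the root. Call a main position $\pos{p,R}$ with base~$b$
\emph{$\delta$-fast} if $b=\infty$ or $\st_G(p)\le b+\delta$. We prove by
induction on~$k$ that all main positions in~$\widehat H^k$ are
$\omega^{2k}$-fast. For $k=0$ there are none. Assume the claim for~$k$, and put
$P:=\widehat H^k$ and $\delta:=\omega^{2k}$.

\smallskip
First we show that each $\pos{p,R}\in H(P)$ is $\delta\omega$-fast. Let
$b<\infty$ be its base and $\lambda:=b+\delta\omega$. We have to win
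$G[G^\lambda]$ for Eve from~$p$. Up to the first tick or upward edge, she
simulates a play of her winning strategy for $H[P]$ in which Adam always
descends. Whenever she chooses a set~$R'$, all skips available to Adam lead
into~$P$, and hence to $\delta$-fast positions. So a descent from base~$b'$ leads
to base at most $b'+\delta$. After $j$ descents the base is at most $b+\delta j$.

If a tick of~$G$ is now taken, it is stationary and leads into~$P$ in the
simulation. Its end has stage at most $b+\delta(j+1)<\lambda$. If an upward edge
is taken, Eve wins the simulation, so the end of that edge has stage at most
$b+\delta j<\lambda$. In both cases play has entered~$G^\lambda$, and Eve can
win. If neither happens, she wins because she wins the simulation.

\smallskip
Next consider $Y_m:=\Attr_m(H(P))$. Put $\eta_0:=\delta\omega$ and
$\eta_{m+1}:=\eta_m+\eta_m+1$. We show that all main positions in $Y_m\cup P$ are
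$\eta_m$-fast. The case $m=0$ has just been treated.

Let $\pos{p,R}\in Y_{m+1}\smallsetminus Y_0$ have base $b<\infty$. Eve can force
the first edge of~$H$ to end in~$Y_m$. She completes the move by following her
attractor strategy outside~$Y_0$ and her winning strategy for $H[P]$
inside~$Y_0$. The move then ends in a dead end of Adam or in a main position of
$Y_m\cup P$, which is $\eta_m$-fast. Let $p'$ be the end of an edge of~$G$ with
which such a move can begin.
\begin{itemize}
\item If the edge is stationary, then $\st_G(p')\le b+\eta_m$.
\item If it is upward, then $\st_G(p')\le b$.
\item If it is downward, the possible skips show that $\pos{p',R'}$ has base at
  most $b+\eta_m$. The possible descent then gives
  $\st_G(p')\le b+\eta_m+\eta_m$.
\end{itemize}
So in~$G$ Eve can force the first edge from~$p$ to end in $G^{b+\eta_{m+1}}$.
By~\eqref{eq:step}, $\pos{p,R}$ is $\eta_{m+1}$-fast.

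Finally, $\widehat H^{k+1}=\bigcup_mY_m$ and $\eta_m<\omega^{2k+2}$ for all~$m$.
\end{proof}

We can now prove the result of this part.

\begin{thm}\label{thm:binary}
Let $F$ be a definable operator and $L$ a regular class. Then either
$\cl FL<\omega^\omega$ or $\cl FL=\omega_1$. If $F$ is downward, then either
$\cl FL<\omega^2$ or $\cl FL=\omega_1$. In all cases $\cl FL$ is computable from
$F$ and~$L$.
\end{thm}

\begin{proof}
There are countably many positions, so $\cl FL\le\omega_1$. Extend $F$ by new
positions $(u,*)$, where $(u,*)$ belongs to the image of~$P$ iff $P$ contains all
positions of~$F^\infty$ in the subtree at~$u$. The extended operator is
definable, and it is downward if $F$ is. In every tree the position
$p_0:=(\varepsilon,*)$ has stage exactly $\cl F{}$. Let $G$ be the game that
Lemma~\ref{lem:game} provides for the extended operator.

Apply Proposition~\ref{prop:gap1} to $G^\downarrow$ and $\pos{p_0,\emptyset}$;
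this position lies in the fixed point by Lemma~\ref{lem:lower}. In case~(1),
Lemma~\ref{lem:upper} gives $\cl FL\le\omega^{2k}$. In case~(2),
Lemma~\ref{lem:lower} gives $\cl FL=\omega_1$. We can decide which case holds.
If $F$ is downward, we take $G$ descending and apply the proposition to $G$
itself. Then case~(1) gives $\cl FL\le\omega k$, by~\eqref{eq:acc}.

It remains to compute $\alpha:=\cl FL$ when $\alpha<\omega^\omega$. If $L$ is
empty, then $\alpha=0$. Otherwise we first turn $\alpha$ into a successor, so
that two comparisons identify it. Let $L^*$ be the regular class of trees whose
subtrees~$t_i$ at the nodes $0^i1$, for $i<\omega$, all belong to~$L$. Let $F^*$
act as~$F$ on each~$t_i$ separately. In addition, one fixed position at the root
belongs to $F^*(P)$ iff $P$ contains the least fixed points in all~$t_i$. No other
position at a node~$0^i$ is ever added. The closure ordinal of~$F^*$ on such a
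tree is $(\sup_i\cl{F_{t_i}}{})+1$. Being countable, $\alpha$ is the supremum of
$\cl F{}$ over some sequence of trees from~$L$. Hence $\cl{F^*}{L^*}=\alpha+1$.

Now enumerate the ordinals $\beta<\omega^\omega$ by their Cantor normal forms,
and use Proposition~\ref{prop:compare} to test whether
$\beta<\cl{F^*}{L^*}\le\beta+1$. The test succeeds precisely for $\beta=\alpha$.
\end{proof}

\section*{Part II. Ramifications}

We return to trees of arbitrary degree and cardinality. The passage from binary
trees to these, and on to other structures, follows the route taken
in~\cite{BOW}. The additional point to check is that each step preserves
transfinite stages.

\section{Transfer to arbitrary trees}\label{sect:transfer}

We use the following theorem of Walukiewicz~\cite{Wal02}; see also
\cite[Section~9.2]{BOW}. Over labelled rooted trees of arbitrary branching,
every $\MSO$-sentence is equivalent to a nondeterministic parity automaton whose
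transition condition at a vertex depends only on its label, its state, and the
number of its children in each state, counted up to a finite threshold.

\begin{lem}\label{lem:countable}
Let $\varphi(X,x)\in\MSO$ be positive in~$X$ and $\alpha<\omega_1$. If
$\cl\varphi\fT>\alpha$ for some tree~$\fT$, then the same holds for some
countable tree.
\end{lem}

\begin{proof}
Choose a root for~$\fT$ and put $P_\beta:=\varphi^\beta(\fT)$ for
$\beta\le\alpha+1$. Each of the countably many sentences
\[
  \forall x\,\bigl(P_{\beta+1}x\leftrightarrow\varphi(P_\beta,x)\bigr),
  \qquad\beta\le\alpha,
\]
has a finite vocabulary and holds in the corresponding expansion of~$\fT$. Fix an
automaton and an accepting run for each of them, treating constants as labels.

Start with the root, the constants, and one element of
$P_{\alpha+1}\smallsetminus P_\alpha$. Close this set under parents and under the
following rule. For each vertex~$v$ in the set, each of the runs, and each
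state~$q$, add all children of~$v$ in state~$q$ if there are finitely many, and a
fixed countably infinite set of them otherwise. The result is a countable
subtree~$\fT_0$ on which all the runs remain accepting. So all the sentences hold
in~$\fT_0$, and induction gives $\varphi^\beta(\fT_0)=P_\beta\cap T_0$ for
$\beta\le\alpha+1$. In particular
$\varphi^{\alpha+1}(\fT_0)\ne\varphi^\alpha(\fT_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Declare the nodes $u0^i1$, for $i<\omega$, to be the successors of~$u$. This
turns $\{\varepsilon\}\cup\BB1$ into the full countably branching tree. Every
countable tree~$\fT$ is therefore coded by a labelling of~$\BB$ that marks a
non-empty set $U\subseteq\{\varepsilon\}\cup\BB1$ closed under predecessors, and
that records the predicates and constants on~$U$. The class~$L$ of these codes
is regular. The operator
\[
  F(P):=\{u\in U\mid\fT\models\varphi(P\cap U,u)\}
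\]
is definable and has the same stages as $\varphi$ on~$\fT$. Hence $\cl FL$ is the
supremum of the closure ordinals of~$\varphi$ on countable trees. By
Theorem~\ref{thm:binary} it is computable, and it is either $\omega_1$ or less
than~$\omega^\omega$. In the latter case it equals $\cl\varphi\cT$, by
Lemma~\ref{lem:countable}.
\end{proof}

\section{Results for other classes and logics}\label{sect:results}

\subsection{Bounded tree-width}

For every $k$ and every relational vocabulary, one can construct an
$\MSO$-interpretation whose values on trees are exactly the structures of
tree-width at most~$k$ \cite[Section~10.2]{BOW}. It is defined on an
$\MSO$-definable class of trees, and the universe of the interpreted structure is
a definable set of vertices modulo a definable equivalence relation.

\begin{thm}\label{thm:treewidth}
Let $\cC$ be the class of models of tree-width at most~$k$ of an
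$\MSO$-sentence~$\psi$, and let $\varphi(X,x)\in\MSO$ be positive in~$X$. Either
$\cl\varphi\cC<\omega^\omega$, or the closure ordinals of~$\varphi$ on countable
members of~$\cC$ are unbounded in~$\omega_1$. Given $\varphi$, $\psi$ and~$k$,
one can decide which case holds and, in the first case, compute $\cl\varphi\cC$.
\end{thm}

\begin{proof}
Let $\varphi'(X,x)$ state that the interpretation is defined, that the
interpreted structure satisfies~$\psi$, that $x$ represents one of its elements,
and that $\varphi$ holds there of the class of~$x$ and the set of classes
meeting~$X$. This formula is positive in~$X$. On a tree that interprets some
$\fA\in\cC$, its stages are the preimages of the stages of $\varphi$ on~$\fA$
under the quotient map, by induction. On all other trees they are empty. Hence
$\cl{\varphi'}\cT=\cl\varphi\cC$. Since countable trees interpret countable
structures, the claim follows from Theorem~\ref{thm:main}.
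\end{proof}

\subsection{Modal fixed-point logics}

Let $\varphi(X)$ be a formula of the modal $\mu$-calculus, or of its two-way
extension by backward modalities, that is positive in~$X$. The variable~$X$ may
occur inside arbitrarily nested least and greatest fixed points. The
\emph{closure ordinal of~$\varphi$} is the supremum of its closure ordinals over
all Kripke structures.

\begin{thm}\label{thm:mu}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The countable closure ordinals of the modal $\mu$-calculus
  are exactly the ordinals below~$\omega^2$.
\item[\textup{(b)}] The countable closure ordinals of the two-way $\mu$-calculus
  are exactly the ordinals below~$\omega^\omega$.
\item[\textup{(c)}] In both calculi one can decide whether a given formula has a
  countable closure ordinal and, if so, compute it.
\end{enumerate}
\end{thm}

\begin{proof}
That the listed ordinals occur is known. The formula $\Box^n\bot\wedge\Box X$
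has closure ordinal~$n$, and the infinite ordinals are realised in~\cite{Cz}
for~(a) and in~\cite{MV} for~(b).

For the remaining claims, unravel a Kripke structure from each of its states. In
the two-way case, use walks that may traverse edges in either direction. The map
sending a walk to its last state is a surjective functional bisimulation, a
two-way one in the second case. By induction, the stages in the resulting forest
are the preimages of the original stages. They are computed separately in each
tree of the forest. So the closure ordinal of~$\varphi$ is the supremum over
tree-shaped structures.

Code such a structure by an undirected tree with a constant for the root, and
with unary predicates recording, at every other vertex, the labels and directions
of the edges between it and its parent. In case~(a) only edges leading away from
the root are provided for. Every tree of this vocabulary codes a Kripke
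structure. The standard translation of~$\varphi$ thus yields an $\MSO$-formula
$\varphi'(X,x)$, positive in~$X$, such that $\cl{\varphi'}\cT$ is the closure
ordinal of~$\varphi$. Theorem~\ref{thm:main} now gives (b) and~(c).

For~(a), consider the operator~$F$ obtained from~$\varphi'$ in the proof of
Theorem~\ref{thm:main}. It evaluates $\varphi$ in the Kripke structure on the
marked nodes that has an $a$-edge from $u$ to $u0^i1$ whenever the latter node
carries the label~$a$. This description makes sense for all labellings of~$\BB$.
Without backward modalities, the truth of~$\varphi$ at~$u$ depends only on the
part reachable from~$u$. Hence $F$ is downward. By Theorem~\ref{thm:binary} and
Lemma~\ref{lem:countable}, a countable value of $\cl{\varphi'}\cT$ is less
than~$\omega^2$.
\end{proof}

Part~(a) answers Czarnecki's question. Applying the translation
$\varphi\mapsto\varphi'$ to the formulae of Milanese and Venema shows that the
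main theorem is sharp.

\begin{cor}\label{cor:sharp}
The countable values of $\cl\varphi\cT$, for $\MSO$-formulae $\varphi(X,x)$
positive in~$X$, are exactly the ordinals below~$\omega^\omega$. \qed
\end{cor}

\begin{rem}
Theorems \ref{thm:main}, \ref{thm:treewidth} and~\ref{thm:mu} also hold for the
simultaneous iteration of finitely many formulae. In Part~I the set~$Q$ indexes
the components, and in Lemma~\ref{lem:countable} one uses a predicate for each
component and each stage.
\end{rem}

\section{Complexity}\label{sect:complexity}

Deciding whether $\cl\varphi\cT$ is finite already has non-elementary
complexity~\cite[Section~12]{BOW}. So no algorithm as in
Theorem~\ref{thm:main} can be elementary. We do not claim that ours matches this
lower bound, since Proposition~\ref{prop:compare} translates a formula into an
automaton once for every division by~$\omega$. The precise complexity of
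computing closure ordinals remains open, both for $\MSO$ and for the two
$\mu$-calculi. Our arguments also leave open which uncountable ordinals occur as
$\cl\varphi\cT$, and whether one can decide if there is any ordinal bound at all.

\end{document}
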